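\documentclass[pra,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Evaluation of Four-Particle Integrals with Complex Parameters\\
without Branch Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every convergent four-particle integral of the Fromm--Hill family,
with arbitrary complex exponential parameters, is reduced to a single
integral of an elementary function along a ray. The direction of the
ray is the median of five explicitly given phases. With this choice
only principal branches occur, and the integrand has no spurious
singularities anywhere in the domain of convergence. A closed
principal-branch formula for the generating integral follows. A
quadrature rule with a proved error bound is constructed. Its size is
quadratic in the number of digits required, and grows only as a
squared logarithm near the boundary of the domain.
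\end{abstract}

\maketitle

\section{Introduction}

Accurate variational calculations for the positronium molecule, muonic
molecules, and three-electron atoms require basis functions that
correlate all four particles. Exponentials of the six interparticle
distances can reproduce both the cusps and the decay of a Coulomb
wavefunction. If their parameters are complex, they also oscillate,
and very short expansions then describe even nearly adiabatic systems
\cite{zot00}. The obstacle to their use lies in the integrals.

Fromm and Hill \cite{hil87} expressed the generating integral of this
problem through nineteen combinations of dilogarithms. The branches in
their formula are defined by continuation from a reference point.
Separate terms are singular on twelve hyperplanes and on a
hypersurface $\sigma^2=0$ of degree six, although the integral itself
is regular there. Zotev and Rebane \cite{zot02} made the formula usable
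for complex parameters. Their algorithm builds a path around the
singular points, follows all nineteen arguments along it numerically,
and adds a correction for each branch change. It needs quadruple
precision, and its reliability was established by tests.

For real parameters more is known. Harris removed the branch tracking,
and methods for cancelling the singular terms were developed
\cite{har97,har03}. Integrals with higher powers of the distances can be
obtained from recurrence relations \cite{har09,puc09,puc10}, but these
divide by $\sigma^2$ and by other quantities that vanish inside the
domain of convergence. Single-integral representations for positive
parameters have been derived in atomic physics \cite{puc09} and in
field theory \cite{raj96,bro98}. We know of no method for general complex
parameters that avoids branch tracking, and of no error bound that
remains valid across the spurious singularities.

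The present paper supplies both. We start from a single integral for
real parameters, whose integrand is a logarithm divided by a quadratic
polynomial. For complex parameters, poles can cross the contour, and
this integral then gives a wrong value. Our main observation is that
one explicitly known ray always passes on the correct side of the
poles. Integration along it gives the whole family of integrals in the
whole domain of convergence.

Section~II.A defines the integrals and states the main formula. The
inequality that selects the ray is proved in Sec.~II.B, and the
integrand is estimated in Sec.~II.C. Section~II.D treats real
parameters. Section~II.E completes the proof for complex parameters,
derives the closed formula, and shows that the ray cannot be replaced
by the real axis. Section~II.F gives the numerical procedure and its
error bounds. Conclusions are drawn in Sec.~III.

\section{Description of the method}

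\subsection{Four-particle integrals and the main formula}

Let $\nu$ run over the six pairs $jk$ of particles. For non-negative
integers $n=\{n_\nu\}$ with sum $N$, we define
\begin{equation}
J_n(\alpha)=\frac{1}{64\pi^3}\int\prod_\nu r_\nu^{\,n_\nu-1}
e^{-\alpha_\nu r_\nu}\;d^3r_{12}\,d^3r_{13}\,d^3r_{14}
=(-\partial_\alpha)^n I(\alpha),\qquad I=J_0 .
\label{J}
\end{equation}
The integrals of Ref.~\cite{zot02} are $64\pi^3$ times these. A matrix
element of the Coulomb Hamiltonian requires only the overlap integral
and six Coulomb integrals, all with $n_\nu=0,1$ \cite{reb93,zot02}.

Each division of the particles into two groups defines a sum of the
parameters that join the groups. There are seven such sums:
\begin{equation}
a_j=\sum_{k\ne j}\alpha_{jk}\quad(j=1,\dots,4),\qquad
b_j=a_j+a_4-2\alpha_{j4}\quad(j=1,2,3).
\label{ab}
\end{equation}
They obey one linear relation,
\begin{equation}
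a_1+a_2+a_3+a_4=b_1+b_2+b_3\equiv T .
\label{T}
\end{equation}
Any seven numbers satisfying it determine $\alpha$, through
$2\alpha_{j4}=a_j+a_4-b_j$, $2\alpha_{23}=a_2+a_3-b_1$, and cyclic
permutations of $1,2,3$. The letter $c$ will denote any of the seven
sums. We put $\eta_c=+1$ for the $a_j$ and $\eta_c=-1$ for the $b_j$,
and write $\nu\in c$ if $\alpha_\nu$ occurs in $c$. Every pair belongs
to four sums.

The domain of convergence, $\mathcal D$, is the convex set where all
$\mathrm{Re}\,c>0$ \cite{hil87,zot02}. Indeed, for collinear particles
$\sum_\nu r_\nu\,\mathrm{Re}\,\alpha_\nu$ is a sum of the three gaps,
each multiplied by some $\mathrm{Re}\,c$. Averaging over projections on
a line gives
$\sum_\nu r_\nu\,\mathrm{Re}\,\alpha_\nu\ge
\min\mathrm{Re}\,c\cdot\max r_\nu$ for any configuration. Thus $J_n$ is
holomorphic in $\mathcal D$, and
$|J_n(\alpha)|\le J_n(\mathrm{Re}\,\alpha)$.

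Let us introduce the polynomials
\begin{equation}
A(z)=\prod_{j=1}^4(z+a_j),\qquad B(z)=z\prod_{j=1}^3(z+b_j),\qquad
Q(z)=A-B=Q_2z^2+Q_1z+Q_0 .
\label{ABQ}
\end{equation}
The cubic term of $Q$ cancels by Eq.~(\ref{T}), and
$Q_0=a_1a_2a_3a_4\ne0$. The same quadratic determines the saddle points
of Racah's sum for the $6j$ symbol. Its discriminant was computed in
that context \cite{gur08}, and in the notation of Fromm and Hill it
equals $4\sigma^2$. Their twelve singular hyperplanes are $a_j=b_k$. We
also need
\begin{equation}
F(z)=\sum_c\eta_c\ln\Bigl(1+\frac cz\Bigr),\qquad
\beta(F)=\frac{F}{e^F-1},\qquad
f(z)=\frac{\beta(F)}{B}=\frac FQ .
\label{F}
\end{equation}
Here $e^F=A/B$. The logarithms take their principal values, with
$-\pi<\arg\le\pi$. The function $\beta$ is analytic in the strip
$|\mathrm{Im}\,F|<2\pi$.

The ray of integration has the direction
\begin{equation}
\omega=e^{i\varphi},\qquad
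\varphi=\mathrm{median}\,\{\arg a_1,\ \arg a_2,\ \arg a_3,\ \arg a_4,\
\arg T\}.
\label{phi}
\end{equation}
Finally, we put
\begin{equation}
\Theta=\max_c\arg c-\min_c\arg c,\qquad \delta=\pi-\Theta>0,\qquad
\mu=\min_c|c| .
\end{equation}
All these quantities are continuous in $\mathcal D$.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every $\alpha\in\mathcal D$ and
every $n$,}
\begin{equation}
J_n(\alpha)=\int_0^{\omega\infty}f_n(z)\,dz,\qquad
f_n=\frac1B\,P_n\Bigl(-\frac{d}{dF}\Bigr)\beta(F).
\label{main}
\end{equation}
\emph{The polynomials $P_n(s)$ have degree at most $N$. They are
generated from $P_0=1$ by}
\begin{equation}
R_{c,n}=\frac{1}{z+c}\Bigl[P_n+\sum_{\nu\in c}n_\nu R_{c,n-\nu}\Bigr],
\qquad P_{n+\nu}=\sum_{c\ni\nu}s_cR_{c,n},
\label{rec}
\end{equation}
\emph{where $s_c=s$ for the $a_j$, $s_c=1-s$ for the $b_j$, and
$n\pm\nu$ means that $n_\nu$ is changed by one. In the sector
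$|\arg z-\varphi|\le\delta/4$ the integrand is analytic, and}
\begin{equation}
|f_n(z)|\le N!\,\Bigl(\frac{32}{\delta^2}\Bigr)^{N+3}
|z|^{-1/2}\,(|z|+\mu)^{-N-7/2}.
\label{bound}
\end{equation}

Neither $\sigma$ nor the differences $a_j-b_k$ appear in these
formulas. The proof occupies Secs.~II.B--II.E.

\subsection{The multiple valued function near the ray}

The only possible poles of $f$ are the points where $F$ is a nonzero
multiple of $2\pi i$. A term-by-term estimate allows
$|\mathrm{Im}\,F|$ to exceed $2\pi$. The constraint (\ref{T}) and the
choice (\ref{phi}) together prevent this.

\medskip
\noindent\textbf{Lemma.} \emph{If $z=x\omega e^{i\psi}$ with $x>0$ and
$|\psi|\le\delta/4$, then}
\begin{equation}
|\mathrm{Im}\,F(z)|\le2\Theta+4|\psi|\le2\pi-\delta .
\label{lemma}
\end{equation}

To prove it, we divide $z$ and all the sums by $\omega$. This leaves $F$
unchanged and makes the median zero. The number $\psi$ and the phases
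of the seven sums then lie in an interval $[-\theta_-,\theta_+]$ that
contains zero, with $\theta_++\theta_-\le\Theta+|\psi|<\pi$. In such a
sector, the phase of a sum lies between the extreme phases of its
terms. In particular,
\begin{equation}
\mathrm{Im}\,F=\sum_{j=1}^4\arg(z+a_j)-\sum_{j=1}^3\arg(z+b_j)-\psi .
\end{equation}
Let $\psi_\pm=\max(\pm\psi,0)$. Then $\arg(z+c)\le\psi_+$ if
$\arg c\le0$, and $\arg(z+c)\ge-\psi_-$ if $\arg c\ge0$.

Suppose first that $\arg T\ge0$. By Eq.~(\ref{T}), at least one $b_j$
has a non-negative phase. By the definition of the median, at least two
of the $a_j$ have non-positive phases. Hence
\[
\mathrm{Im}\,F\le(2\theta_++2\psi_+)+(2\theta_-+\psi_-)-\psi
=2(\theta_++\theta_-)+\psi_++2\psi_- .
\]

Suppose now that $\arg T<0$. At least one $a_j$ has a negative phase,
by Eq.~(\ref{T}), and at most one, by the definition of the median.
Call it $a_4$. The median is attained by one of the other three, say
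$\arg a_3=0$. The number $w=a_1+a_2+a_3$ has a non-negative phase, and
\[
\sum_{j=1}^3(z+b_j)=(z+a_4)+(2z+w).
\]
It follows that
$\max_j\arg(z+b_j)\ge\min\{\arg(z+a_4),-\psi_-\}$. Since
$\arg(z+a_4)\le\psi_+$, we obtain
\[
\arg(z+a_4)-\max_j\arg(z+b_j)\le|\psi| .
\]
Estimating the remaining five terms directly, we find
\[
\mathrm{Im}\,F\le(2\theta_++\psi_+)+|\psi|+2\theta_--\psi
=2(\theta_++\theta_-)+\psi_++2\psi_- .
\]
In both cases $\mathrm{Im}\,F\le2\Theta+4|\psi|$. Complex conjugation
gives the lower bound, and the Lemma is proved.

In the same sector, the angle between $z$ and any $c$ is at most
$\pi-3\delta/4$. Therefore the logarithms in Eq.~(\ref{F}) never meet
their cuts, and
\begin{equation}
|z+c|\ge(|z|+|c|)\sin\frac{3\delta}{8}\ge m\equiv
\frac\delta4\,(|z|+\mu).
\label{m}
\end{equation}

\subsection{The integrand and its derivatives}

The Fourier transform of $1/\cosh^2$ gives, for
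$|\mathrm{Im}\,F|<2\pi$,
\begin{equation}
f=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\pi^2}{\cosh^2\pi\tau}\,
W\,d\tau,\qquad W=\frac{e^{-sF}}{B},\qquad s=\frac12+i\tau .
\label{fourier}
\end{equation}
As a function of $\alpha$ at fixed $z$, the quantity $W$ is proportional
to $\prod_c(z+c)^{-s_c}$. We define
\[
P_n=W^{-1}(-\partial_\alpha)^nW,\qquad
R_{c,n}=W^{-1}(-\partial_\alpha)^n\frac{W}{z+c}.
\]
Leibniz's rule, applied to $W=(z+c)\cdot W/(z+c)$, yields the first
relation in Eq.~(\ref{rec}). The second follows from
$-\partial W/\partial\alpha_\nu=\sum_{c\ni\nu}s_cW/(z+c)$. A similar
device is used for three-particle integrals \cite{sac67}.
Multiplication of $e^{-sF}$ by $s$ is equivalent to $-d/dF$. Hence the
function $f_n$ of Eq.~(\ref{main}) is $(-\partial_\alpha)^nf$. It is
analytic in the sector by the Lemma.

To estimate it, consider $W\prod_c(z+c)^{-k_c}$ with $\sum_ck_c=k$. One
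more derivative produces four terms of the same type. Their
coefficients, $s_c+k_c$, have moduli adding up to at most $4|s|+k$.
Therefore
\[
|P_n(s)|\le m^{-N}\prod_{k=0}^{N-1}(4|s|+k)
\le m^{-N}\Bigl(4|\tau|+\frac{N+3}{2}\Bigr)^N .
\]
By Eqs.~(\ref{lemma}) and (\ref{m}),
\[
|W|=|AB|^{-1/2}e^{\tau\,\mathrm{Im}F}
\le|z|^{-1/2}m^{-7/2}e^{(2\pi-\delta)|\tau|}.
\]
Substitution in the differentiated Eq.~(\ref{fourier}) gives
\[
|f_n|\le\frac{4\pi}{|z|^{1/2}m^{N+7/2}}\int_0^\infty e^{-\delta\tau}
\Bigl(4\tau+\frac{N+3}{2}\Bigr)^Nd\tau
\le\frac{4\pi\,e^{\delta(N+3)/8}\,4^NN!}
{\delta^{N+1}|z|^{1/2}m^{N+7/2}} .
\]
Because $\delta\le\pi$ and $e^{\pi/8}<3/2$, the coefficient of
$|z|^{-1/2}(|z|+\mu)^{-N-7/2}$ is less than
$5440\,N!\,24^N\delta^{-2N-9/2}$. As $5440\,\pi^{3/2}<32^3$, this proves
Eq.~(\ref{bound}).

Let us now define
\begin{equation}
\tilde I(\alpha)=\int_0^{\omega\infty}f(z)\,dz .
\label{It}
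\end{equation}
Although $\omega$ is not an analytic function of $\alpha$, the function
$\tilde I$ is holomorphic in $\mathcal D$. For $\alpha$ near a given
point $\alpha^0$, the ray belonging to $\alpha^0$ lies inside the sector
belonging to $\alpha$. By Eq.~(\ref{bound}) and Cauchy's theorem, this
fixed ray can be used in Eq.~(\ref{It}). The integrand is then
holomorphic in $\alpha$, with a locally uniform integrable bound.
Differentiation under the integral sign gives
\begin{equation}
(-\partial_\alpha)^n\tilde I=\int_0^{\omega\infty}f_n(z)\,dz .
\label{dIt}
\end{equation}
It remains to show that $\tilde I=I$.

\subsection{The real case}

In this subsection all parameters are positive, so that $\omega=1$. We
show that $I$ and $\tilde I$ satisfy the same first-order equation. Let
$u_1=\alpha_{23}$, $u_2=\alpha_{13}$, $u_3=\alpha_{12}$,
$w_j=\alpha_{j4}$, and
\begin{equation}
\xi=2u_1\frac{\partial}{\partial u_1}
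+\frac{u_1^2+u_2^2-w_3^2}{u_2}\frac{\partial}{\partial u_2}
+\frac{u_1^2+u_3^2-w_2^2}{u_3}\frac{\partial}{\partial u_3}.
\end{equation}
With $U=1/u_2+1/u_3$, the equation is
\begin{equation}
a_1(\xi+2)I=\int_0^\infty S(z)\,dz,\qquad
S=\frac{1}{u_2(z+a_2)(z+b_3)}+\frac{1}{u_3(z+a_3)(z+b_2)}
-\frac{U}{(z+a_4)(z+b_1)} .
\label{pde}
\end{equation}

For $I$, this is an integration-by-parts identity of the kind
introduced for these integrals in Ref.~\cite{pac04}; compare Eqs.~(26)
and (27) of Ref.~\cite{har09}. We recall its derivation. Put
$D_j=\mathbf k_j^2+u_j^2$ and $E_1=(\mathbf k_2-\mathbf k_3)^2+w_1^2$,
with $E_2$ and $E_3$ obtained cyclically. In momentum space
$I=\langle1\rangle$, where
\[
\langle X\rangle=\frac1{8\pi^6}\int
\frac{X\;d^3k_1\,d^3k_2\,d^3k_3}{D_1D_2D_3E_1E_2E_3}.
\]
The vector field that shifts all three momenta along $\mathbf k_1$ has
divergence 3 and preserves the $E_j$. Thus
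$\langle3-\sum_j2\mathbf k_1\cdot\mathbf k_j/D_j\rangle=0$. There is no
surface term, because all terms are integrable and the field grows only
linearly. Using $\mathbf k_1^2=D_1-u_1^2$,
$2\mathbf k_1\cdot\mathbf k_2=D_1+D_2-E_3-(u_1^2+u_2^2-w_3^2)$, and
$2u_j\langle1/D_j\rangle=-\partial I/\partial u_j$, we obtain
\[
(\xi+2)I=2\Bigl\langle\frac{E_3-D_1}{D_2}+\frac{E_2-D_1}{D_3}
\Bigr\rangle .
\]
Cancellation of a denominator merges two particles. Each average is
therefore a three-particle integral of the form
\[
\int\frac{d^3r\,d^3r'}{16\pi^2}\,
\frac{e^{-xr-yr'-t|\mathbf r-\mathbf r'|}}
{r^2\,r'\,|\mathbf r-\mathbf r'|}
=\frac1{y+t}\int_0^\infty\frac{dz}{(z+x+y)(z+x+t)} .
\]
This formula follows by integrating the elementary three-particle
generating integral, $[(x+y)(x+t)(y+t)]^{-1}$, over $x$. For both
$2u_2\langle D_1/D_2\rangle$ and $2u_3\langle D_1/D_3\rangle$ the
arguments are $(x,y,t)=(w_2+w_3,\,w_1,\,u_2+u_3)$. For
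$2u_2\langle E_3/D_2\rangle$ they are $(u_1+w_2,\,u_2+w_1,\,u_3)$. The
last average follows by interchanging the indices 2 and 3. This proves
Eq.~(\ref{pde}) for $I$.

We turn to $\tilde I$. With $\gamma_2=(b_3-a_4)/u_2$ and
$\gamma_3=(b_2-a_4)/u_3$, the definitions give
\begin{gather*}
\xi a_4=0,\qquad \xi a_2=\xi b_2=\gamma_3a_2,\qquad
\xi a_3=\xi b_3=\gamma_2a_3,\qquad
\xi a_1=\xi b_1=\gamma_2a_3+\gamma_3a_2-4u_1,\\
(2-\gamma_2)u_2=b_1-a_2,\qquad(2-\gamma_3)u_3=b_1-a_3,\\
a_2+a_3=b_1+2u_1,\qquad a_1+a_3=b_2+2u_2,\qquad a_1+a_2=b_3+2u_3 .
\end{gather*}
We introduce a linear function, written in two equivalent forms,
\begin{equation}
g(z)=2(z+a_4)-\gamma_2(z+b_2)-\gamma_3(z+b_3)
=(2-\gamma_2-\gamma_3)(z+a_1)-\xi a_1 ,
\label{g}
\end{equation}
and put $v(z)=zg(z)/a_1$ and $Y=\xi-v\,\partial/\partial z$. We claim
that
\begin{equation}
a_1\,YF=QS,\qquad YQ=(2-v')\,Q ,
\label{YFQ}
\end{equation}
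where the prime denotes $\partial/\partial z$. These are identities
between rational functions, so we may take the parameters to be generic.

Both sides of the first identity vanish at $z=\infty$, since
$F=O(z^{-2})$ and $S=O(z^{-3})$. Both are regular at $z=0$, since
$v(0)=0$. At $z=-c$ the left side has a simple pole with residue
$\eta_cM_c$, where $M_c=a_1\,\xi c+c\,g(-c)$. The relations above give
\begin{align*}
M_{a_1}&=0,\\
M_{a_4}&=-a_4(b_2-a_4)(b_3-a_4)\,U,\\
M_{b_1}&=(a_1-b_1)\bigl[(\gamma_2-2)(a_3-b_1)+(\gamma_3-2)(a_2-b_1)\bigr]
=(a_1-b_1)(a_2-b_1)(a_3-b_1)\,U,\\
M_{a_3}&=a_3(2-\gamma_3)(b_3-a_3)=a_3(b_1-a_3)(b_3-a_3)/u_3,\\
M_{b_2}&=\gamma_3(a_1-b_2)(a_2-b_2)=-(a_1-b_2)(a_2-b_2)(a_4-b_2)/u_3 .
\end{align*}
The values $M_{a_2}$ and $M_{b_3}$ follow by interchanging 2 and 3.
Since
\[
Q(-a_j)=a_j\prod_k(b_k-a_j),\qquad Q(-b_j)=\prod_k(a_k-b_j),
\]
the numbers $\eta_cM_c$ are exactly the residues of $QS$. This proves
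the first identity.

Next, $YF=(B\,YQ-Q\,YB)/(AB)$. The first identity can thus be written
as $B\,YQ=Q\,(YB+ABS/a_1)$, where $ABS$ is a polynomial. The polynomials
$B$ and $Q$ are coprime, so $Q$ divides $YQ$. In
$YQ+v'Q=\xi Q-vQ'+v'Q$ the cubic terms cancel. Hence this expression is
$Q$ times a factor independent of $z$. At $z=0$ the factor equals
\[
\xi\ln Q_0+v'(0)=\Bigl(\frac{\xi a_1}{a_1}+\gamma_2+\gamma_3\Bigr)
+\Bigl(2-\gamma_2-\gamma_3-\frac{\xi a_1}{a_1}\Bigr)=2 ,
\]
which proves the second identity.

For $f=F/Q$, Eq.~(\ref{YFQ}) yields
\[
(\xi+2)f=\frac{S}{a_1}+\frac{\partial}{\partial z}(vf).
\]
The product $vf$ vanishes at $z=0$ and at $z=\infty$ by
Eq.~(\ref{bound}). Therefore $\tilde I$ also satisfies Eq.~(\ref{pde}).

To compare the two solutions, consider a nondegenerate tetrahedron with
apex $O$ and base $V_1V_2V_3$. Let $|OV_j|=u_j$, and let $w_j$ be the
side of the base opposite to $V_j$. Such parameters form an open set in
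$\mathbb R^6$. Move the apex to $V_1+\lambda(O-V_1)$, with
$0<\lambda\le1$. By the law of cosines, $\xi=2\lambda\,d/d\lambda$
along this path. Since $(\xi+2)(I-\tilde I)=0$, the product
$\lambda(I-\tilde I)$ is constant. As $\lambda\to0$, the parameters
$(u_1,u_2,u_3)$ tend to $(0,w_3,w_2)$. The limiting point belongs to
$\mathcal D$, where both $I$ and $\tilde I$ are continuous. The constant
is therefore zero, and $I=\tilde I$ on this open set.

\subsection{The complex case}

The functions $I$ and $\tilde I$ are holomorphic in the connected domain
$\mathcal D$ and coincide on an open subset of $\mathbb R^6$. Hence they
coincide throughout $\mathcal D$. Together with Eqs.~(\ref{J}) and
(\ref{dIt}), this completes the proof of Theorem~1.

For $n=0$ the remaining integration can be performed. Let
\begin{equation}
H(t)=\int_{-\infty}^{t}\frac{y\,dy}{1-e^{-y}},\qquad
|\mathrm{Im}\,t|<2\pi .
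\end{equation}
This is a dilogarithm regarded as a function of the logarithm of its
argument, a device familiar from one-loop calculations \cite{den91}. It
is single valued in the strip, and $H(0)=\pi^2/6$. Differentiation shows
that
\begin{equation}
H(t)=\mathrm{Li}_2(e^t)+t\ln(1-e^t)\quad(\mathrm{Re}\,t\le0,\ t\ne0),
\qquad H(t)+H(-t)=\frac{\pi^2}{3}+\frac{t^2}{2}.
\label{H}
\end{equation}
Thus only the principal dilogarithm in the closed unit disk is needed.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\alpha\in\mathcal D$, and let
$p_1,p_2$ be the roots of $Q_0p^2-Q_1p+Q_2=0$. Define}
\begin{equation}
G(p)=\sum_c\eta_cH\bigl(t_c(p)\bigr),\qquad
t_c(p)=\ln(c/\omega)+\ln(\omega p),\qquad G(0)=0,
\end{equation}
\emph{with principal logarithms. If $p_1\ne p_2$, then}
\begin{equation}
I=\frac{G(p_1)-G(p_2)}{Q_0\,(p_1-p_2)} .
\label{closed}
\end{equation}
\emph{If $p_1=p_2=p$, then}
\begin{equation}
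I=\frac1{Q_0}\sum_c\eta_c\,c\,\beta\bigl(t_c(p)\bigr)\quad(p\ne0),
\qquad
I=-\frac1{Q_0}\sum_c\eta_c\,c\ln(c/\omega)\quad(p=0).
\label{double}
\end{equation}

For the proof, we rescale $z$ and the sums so that $\omega=1$. For
positive $c$ and $p$,
\[
\int_0^\infty\ln\Bigl(1+\frac cz\Bigr)\frac{p\,dz}{1+pz}=H(\ln c+\ln p),
\]
because both sides vanish as $c\to0$ and have the same derivative with
respect to $c$. By analyticity, the equality holds for all $c$ and $p$
off the negative real axis. Consequently,
\[
G(p)=\int_0^\infty\frac{pF\,dz}{1+pz},\qquad
G'(p)=\int_0^\infty\frac{F\,dz}{(1+pz)^2}.
\]
We have $Q=Q_0(1+p_1z)(1+p_2z)$. Partial fractions then give
Eq.~(\ref{closed}), and $I=G'(p)/Q_0$ gives the first formula in
Eq.~(\ref{double}). The second is the elementary integral of $F/Q_0$.

If a root $p$ is negative, the point $z=-1/p$ lies on the ray. There
$e^F=1$, and the Lemma forces $F=0$. Since $e^F-1=Q/B$, the zero of $F$
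has the same multiplicity as that of $Q$. The contour can therefore be
moved slightly off this point, and the required integrals equal their
limits from $\mathrm{Im}\,p>0$. These limits correspond to
$\arg p=\pi$, for which $|\mathrm{Im}\,t_c|\le\Theta+\pi<2\pi$. This
proves Theorem~2.

Equation~(\ref{closed}) replaces the path, the crossing indices, and the
correction functions of Ref.~\cite{zot02} by the single number $\omega$.
It needs no modification on the hyperplanes $a_j=b_k$.

As an exact check, take $\alpha_{12}=\alpha_{34}=0$, with the other
parameters equal to 1. At this point $\sigma=0$, and eight of the
singular hyperplanes meet. All $a_j=2$, the $b_j$ are $2,2,4$, and
$Q=4(z+2)^2$. Equation~(\ref{double}) gives $I=(1-\ln2)/4$. This agrees
with the value $C(0,0)=2-\ln4$ of Ref.~\cite{bro98}, whose normalization
is $C=8I$.

Let us show that the rotation is necessary. Fix $2\pi/5<\theta<\pi/2$,
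and take
\[
a_2=a_3=a_4=a=|a|e^{i\theta},\qquad b_2=b_3=b=e^{-i\theta},\qquad
b_1=a_1+3a-2b .
\]
We first choose $|a|$ small, and then $a_1$ real and large. The point
lies in $\mathcal D$, with $\varphi=\theta$ and $\Theta=2\theta$. As
$a_1\to\infty$, the polynomial $Q/a_1$ tends to $(z+a)^3-z(z+b)^2$. For
small $|a|$ its zeros are $z_0\simeq a^3/b^2$ and $z_1\simeq-b/2$. The
phase of $z_0$ is close to $5\theta-2\pi$, which lies between $0$ and
$\theta$, and $F(z_0)=2\pi i$. The phase of $z_1$ is close to
$\pi-\theta>\theta$. Exactly one pole thus separates the ray from the
real axis, and
\begin{equation}
\int_0^\infty f\,dz=I-\frac{4\pi^2}{Q'(z_0)}\ne I .
\end{equation}
The formula for real parameters therefore fails on an open part of
$\mathcal D$. In the same example, $\mathrm{Im}\,F\to4\theta-\arg b_1$
as $z\to0$ along the ray. This limit tends to $2\Theta$ as
$a_1\to\infty$, so the term $2\Theta$ in the Lemma cannot be reduced.

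\subsection{Numerical procedure and error bounds}

Near $\sigma=0$, Eq.~(\ref{closed}) is a quotient of small differences,
and differentiation makes the cancellation worse. Equation~(\ref{main})
has no such feature. At each node one computes $F$, the derivatives of
$\beta$ up to order $N$, and the polynomials (\ref{rec}). The
derivatives follow from the Bernoulli series if $|F|<\pi$. Otherwise
they follow by differentiating $(e^F-1)\beta=F$, and in that case
$e^F\ne1$ by the Lemma. Each further integral then costs $O(N+1)$
operations per node.

The simplest rule is the trapezoidal one, with nodes
$z_k=\mu\omega e^{kh}$. For $k_1,k_2\ge0$,
\begin{equation}
\Bigl|J_n-h\sum_{k=-k_1}^{k_2}z_kf_n(z_k)\Bigr|\le
N!\Bigl(\frac{32}{\delta^2\mu}\Bigr)^{N+3}
\Bigl[\frac{3}{e^{\pi\delta/(2h)}-1}+2e^{-k_1h/2}+e^{-3k_2h}\Bigr].
\label{trap}
\end{equation}
Here we use the following result (Ref.~\cite{tre14}, Theorem~5.1). Let a
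function be analytic and decay uniformly in the strip
$|\mathrm{Im}\,u|<d$, and let the integral of its modulus along every
horizontal line there be at most $M$. Then the infinite trapezoidal sum
has error at most $2M/(e^{2\pi d/h}-1)$. We apply this to $zf_n$ with
$z=\mu\omega e^u$ and $d=\delta/4$. Equation~(\ref{bound}) and
$\int_0^\infty x^{-1/2}(1+x)^{-7/2}dx=16/15$ give the first term in
Eq.~(\ref{trap}). The other two terms bound the omitted nodes.

For strongly oscillating basis functions $\delta$ is small, and the step
$h$ must be proportional to $\delta$. A graded mesh removes this
restriction. Let
\begin{equation}
\kappa=\frac{\max_c|c|}{\min_c\mathrm{Re}\,c},\qquad
L_0=(N+1)\ln[(N+2)\kappa],\qquad L=L_0+\ln\frac1\varepsilon,
\end{equation}
where $0<\varepsilon<1$. Below, $C$ denotes positive absolute constants,
not always the same.

\medskip
\noindent\textbf{Theorem 3.} \emph{For every $\alpha\in\mathcal D$ there
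is an explicit composite Gauss rule on the ray, with at most $CL^2$
nodes, that gives every integral $J_n$ of order at most $N$ with error
at most $\varepsilon J_n(\mathrm{Re}\,\alpha)$. The sum of the moduli of
its terms is at most $e^{CL_0}J_n(\mathrm{Re}\,\alpha)$.}

\medskip
For real parameters $\varepsilon$ is the relative error. In all cases,
cancellation between the nodes costs $O(L_0)$ digits on the scale
$J_n(\mathrm{Re}\,\alpha)$, however close $\alpha$ is to a spurious
singularity.

By homogeneity we may assume that $\max|c|=1$. Then $\mu\ge1/\kappa$ and
$\delta\ge2/\kappa$. Also $|\alpha_\nu|\le3/2$, so the region where all
$r_\nu\ge1$ gives $J_n(\mathrm{Re}\,\alpha)\ge1/C$. Let $\mathcal Z$
consist of $0$, the seven points $-c$, and the zeros of $Q$. For $x>0$,
we put
\begin{equation}
d(x)=\mathrm{dist}(x\omega,\mathcal Z),\qquad
\rho(x)=\max\{\delta x/8,\ d(x)/2\}\le x/2 .
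\end{equation}
The rule applies the $q$-point Gauss--Legendre formula on each segment
$[x_k\omega,x_{k+1}\omega]$, where $x_{k+1}=x_k+\rho(x_k)/2$.

We first show that $f_n$ continues analytically to the disk
$|\zeta-x\omega|\le\rho(x)$, and that in this disk
\begin{equation}
|f_n(\zeta)|\le e^{CL_0}\,x^{-1/2}(1+x)^{-7/2}.
\label{disk}
\end{equation}
Note that $x/2\le|\zeta|\le3x/2$. There are three cases.

(i) If $\rho=\delta x/8$, the disk lies in the sector of Theorem~1, and
Eq.~(\ref{disk}) follows from Eq.~(\ref{bound}).

(ii) If $x\ge32$, then $|\zeta|\ge16$. Let each $\alpha_\nu$ vary in a
disk of radius $1/4$. Then $|c|\le2$ and $|F|\le7\ln(8/7)<1$, so that
$|f|\le C|\zeta|^{-4}$. Cauchy's inequality in the parameters gives
$|f_n|\le C\,4^NN!\,|\zeta|^{-4}$.

(iii) In the remaining case, $x<32$ and $\rho=d/2>\delta x/8$. For every
$y\in\mathcal Z$ we have $|\zeta-y|\ge d/2\ge\delta|\zeta|/12$. Hence
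\[
|\zeta|+|y|\le2|\zeta|+|\zeta-y|\le14\kappa\,|\zeta-y| .
\]
It follows that
\[
|\zeta+c|\ge\frac{1}{14\kappa^2},\qquad
|Q(\zeta)|=|Q_0|\prod_{Q(y)=0}\frac{|\zeta-y|}{|y|}
\ge\frac{1}{196\,\kappa^6}.
\]
The function $F$ continues to the disk, where it differs from
$F(x\omega)$ by at most $8\ln2$. Thus
$|F|\le C(\ln2\kappa+|\ln x|)\le C\kappa x^{-1/2}$. Now let each
$\alpha_\nu$ vary in a disk of radius $\kappa^{-6}/C'$, with a
sufficiently large absolute constant $C'$. This changes $Q(\zeta)$ by
less than half its modulus, and $F$ by a bounded amount. Therefore
$|f|\le C\kappa^7x^{-1/2}$, and Cauchy's inequality again gives
Eq.~(\ref{disk}).

Consider one segment, of length $\ell=\rho(x_k)/2$, and let $M$ be the
bound (\ref{disk}) at $x=x_k$. The disk of radius $3\ell/2$ about the
midpoint lies inside the disk just studied. On the segment, the Taylor
polynomial of degree $2q-1$ therefore approximates $f_n$ within
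$\frac32M\,9^{-q}$. The Gauss formula integrates this polynomial exactly
and has positive weights, so its error is at most $3\ell M\,9^{-q}$.
Since $x_{k+1}\le5x_k/4$, the sum of $\ell M$ over all segments is at
most $e^{CL_0}$. This proves the last statement of the theorem. If the
mesh runs from $x_0$ to $X$, the total error, including both tails, is
at most
\[
e^{CL_0}\bigl(9^{-q}+x_0^{1/2}+X^{-3}\bigr).
\]
It suffices to take $q=\lceil CL\rceil$ and $x_0=e^{-CL}$, and to stop
at the first point $X\ge e^{CL}$.

It remains to count the segments. The function $\rho$ has Lipschitz
constant $1/2$, so $\int dx/\rho\ge2/5$ over each of them. Their number
is thus at most
\[
\frac52\int_{x_0}^X\frac{dx}{\rho(x)}\le
20\sum_{y\in\mathcal Z}\int_{x_0}^X
\frac{dx}{\max\{\delta x,\ |x-|y||\}} .
\]
The sum has at most ten terms. In each, the interval
$|y|/2\le x\le2|y|$ contributes at most $C\ln2\kappa$. Elsewhere
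$|x-|y||\ge x/2$, and the contribution is at most $2\ln(X/x_0)$. There
are therefore at most $CL$ segments, which proves Theorem~3.

\section{Conclusion}

Branch tracking is not needed for four-particle integrals at any point
of their domain of convergence. One median of five phases fixes the
contour, and with it all the branches. The generating integral is given
by Eqs.~(\ref{closed}) and (\ref{double}). Integrals with arbitrary
$n_\nu\ge0$ are given by Eq.~(\ref{main}), and the recurrence for their
integrands has no vanishing denominators. They can be computed with
$O(L^2)$ nodes, uniformly across the singular sets of the Fromm--Hill
formula and for arbitrarily strong oscillation of the basis functions.

All results above are analytic. We have not implemented the method or
compared its speed with that of existing programs. The constants in the
error bounds have not been optimized, and rounding errors within a
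single node have not been analyzed.

Relativistic corrections also involve integrals with $n_\nu=-1$
\cite{puc10}. These are obtained by a further integration over
$\alpha_\nu$ in the positive real direction. Such a path stays in
$\mathcal D$, so the present formulas apply at each of its points. The
same holds for any path followed within $\mathcal D$ during optimization
of an exponential-trigonometric basis.

\begin{thebibliography}{99}

\bibitem{zot00} V.~S.~Zotev and T.~K.~Rebane, Phys. At. Nucl.
\textbf{63}, 40 (2000).

\bibitem{hil87} D.~M.~Fromm and R.~N.~Hill, Phys. Rev. A \textbf{36},
1013 (1987).

\bibitem{zot02} V.~S.~Zotev and T.~K.~Rebane, \emph{Analytic evaluation
of four-particle integrals with complex parameters},
arXiv:cond-mat/0203072.

\bibitem{har97} F.~E.~Harris, Phys. Rev. A \textbf{55}, 1820 (1997).

\bibitem{har03} F.~E.~Harris, A.~M.~Frolov, and V.~H.~Smith, Jr.,
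J. Chem. Phys. \textbf{119}, 8833 (2003).

\bibitem{har09} F.~E.~Harris, Phys. Rev. A \textbf{79}, 032517 (2009);
arXiv:0901.3942.

\bibitem{puc09} M.~Puchalski, D.~K\c{e}dziera, and K.~Pachucki,
\emph{Ground state of Li and Be$^+$ using explicitly correlated
functions}, arXiv:0909.5542; see also K.~Pachucki, arXiv:0905.1635.

\bibitem{puc10} M.~Puchalski and K.~Pachucki, \emph{Applications of
four-body exponentially correlated functions}, arXiv:1004.0090.

\bibitem{raj96} A.~K.~Rajantie, Nucl. Phys. B \textbf{480}, 729 (1996);
arXiv:hep-ph/9606216.

\bibitem{bro98} D.~J.~Broadhurst, \emph{A dilogarithmic 3-dimensional
Ising tetrahedron}, arXiv:hep-th/9805025.

\bibitem{reb93} T.~K.~Rebane, Opt. Spectrosc. \textbf{75}, 557 (1993).

\bibitem{gur08} R.~Gurau, \emph{The Ponzano--Regge asymptotic of the
$6j$ symbol: an elementary proof}, arXiv:0808.3533.

\bibitem{sac67} R.~A.~Sack, C.~C.~J.~Roothaan, and W.~Kolos, J. Math.
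Phys. \textbf{8}, 1093 (1967).

\bibitem{pac04} K.~Pachucki, M.~Puchalski, and E.~Remiddi, Phys. Rev. A
\textbf{70}, 032502 (2004).

\bibitem{den91} A.~Denner, U.~Nierste, and R.~Scharf, Nucl. Phys. B
\textbf{367}, 637 (1991).

\bibitem{tre14} L.~N.~Trefethen and J.~A.~C.~Weideman, SIAM Rev.
\textbf{56}, 385 (2014).

\end{thebibliography}
\end{document}
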